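\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}{Example}[section]

\newcommand{\finbox}{\hspace*{\fill}$\rule{0.2cm}{0.2cm}$}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\dom}{{\rm dom\,}}
\newcommand{\argmin}{\arg \min}

\title{A Short Proof of the Proximity Theorem for \\
Integrally Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moriguchi, Murota, Tamura, and Tardella proved that an $\alpha$-local
minimizer of an integrally convex function of $n$ variables lies within
$\ell_{\infty}$-distance $\beta_{n}(\alpha-1)$ of a global minimizer,
where $\beta_{n}$ grows superexponentially.
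We give a short proof that uses only the definition of integral convexity.
It eliminates the variables one at a time, losing a factor of two for each,
and so replaces $\beta_{n}$ by $2^{n-1} \leq \beta_{n}$.
The new coefficient is best possible for $n \leq 3$.
\end{abstract}

\section{Introduction}
\label{SCintro}

A scaling algorithm minimizes a function
$f: \ZZ^{n} \to \RR \cup \{ +\infty \}$
by working first on a coarse lattice and then on finer ones.
Its analysis rests on a proximity theorem, which limits the distance from
a coarse solution to an exact one.
Write $\dom f = \{ x \in \ZZ^{n} \mid f(x) < +\infty \}$.
For a positive integer $\alpha$, a point $x^{\alpha} \in \dom f$ is an
{\em $\alpha$-local minimizer} of $f$ if
\begin{equation} \label{locmin}
 f(x^{\alpha}) \leq f(x^{\alpha} + \alpha d)
 \qquad (d \in \{ -1,0,+1 \}^{n}).
\end{equation}

For the two central function classes of discrete convex analysis
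\cite{Mdcasiam}, the L$^{\natural}$-convex and the
M$^{\natural}$-convex functions, such a point is within
$\ell_{\infty}$-distance $n(\alpha-1)$ of a minimizer \cite{IS02,MMS02}.
Both classes consist of integrally convex functions in the sense of
Favati and Tardella \cite{FT90}; the definition is recalled in
Section~\ref{SCic}.
Moriguchi, Murota, Tamura, and Tardella \cite{MMTT19} showed that the
bound $n(\alpha-1)$ fails in this wider class, and proved the following
theorem as their main result.

\begin{theorem}[{\cite[Theorem 5.1]{MMTT19}}] \label{THold}
Define $\beta_{n}$ by
\begin{equation} \label{betadef}
 \beta_{1}=1, \quad \beta_{2}=2; \qquad
 \beta_{n} = \frac{n+1}{2} \beta_{n-1} + 1 \quad (n \geq 3).
\end{equation}

\noindent
{\rm (1)}
If $x^{\alpha}$ is an $\alpha$-local minimizer of an integrally convex
function $f: \ZZ^{n} \to \RR \cup \{ +\infty \}$, then $f$ has a
minimizer $x^{*}$ with
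$\| x^{\alpha} - x^{*} \|_{\infty} \leq \beta_{n} (\alpha-1)$.

\noindent
{\rm (2)}
$\beta_{n} \leq (n+1)!/2^{n-1}$ for $n \geq 3$.
\finbox
\end{theorem}

The proof in \cite{MMTT19} first passes to a bounded domain in one orthant.
It then studies ``$f$-minimal'' points, showing that they avoid certain
translated integer cones and that they can be moved to a coordinate
hyperplane without losing minimality.
Six lemmas and a separate argument for $n=2$ lead to the recurrence
(\ref{betadef}).
The same bound is quoted in \cite{MMTT20} and in the survey \cite{MT23},
and we know of no other proof for general $n$.

The present paper provides
\begin{itemize}
\item
A self-contained proof of Theorem~\ref{THold}, based on one inequality
in two variables (Lemma~\ref{LMcorner}) and an induction on the number
of variables;

\item
The stronger bound $2^{n-1}(\alpha-1)$, which is what this proof yields
(Theorem~\ref{THmain});

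\item
The lower bound $\lfloor (n+1)^{2}/4 \rfloor (\alpha-1)$, which matches
the new bound for $n \leq 3$ (Example~\ref{EXlower}).
\end{itemize}

The closest earlier argument is the treatment of $n=2$ in
\cite[Proposition 3.3 and Theorem 4.1]{MMTT19}.
There a point is split along two neighboring $\{ -1,0,+1 \}$-directions,
and a parallelogram inequality is combined with local minimality along
the longer side.
We borrow this idea, as well as the device of taking a unit step along a
segment and rounding, which appears throughout \cite[Section 5]{MMTT19}.
We also use partial minimization (projection), which Moriguchi and Murota
\cite{MM19} showed to preserve integral convexity.
The new step is to minimize only over those values of the eliminated
variables that do not increase the $\ell_{\infty}$-norm.
For these truncated projections, the planar argument carries monotonicity
along rays from one dimension to the next, and can therefore be repeated
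$n-1$ times.
No result of \cite{MMTT19} or \cite{MM19} is assumed.

Section~\ref{SCic} gives the definitions and Section~\ref{SClower} the
lower bound.
The proof occupies Section~\ref{SCprox}, which does not depend on
Section~\ref{SClower}.
Section~\ref{SCconrem} contains closing remarks.

\section{Integrally Convex Functions}
\label{SCic}

The integer neighborhood of $w \in \RR^{n}$ is the set
\[
 N(w) = \{ z \in \ZZ^{n} \mid
 \lfloor w_{i} \rfloor \leq z_{i} \leq \lceil w_{i} \rceil
 \ (i=1,\ldots,n) \}
\]
of its componentwise roundings.
The local convex extension of $f: \ZZ^{n} \to \RR \cup \{ +\infty \}$ is
\begin{equation} \label{locext}
 \tilde f(w) = \min \Big\{ \sum_{z \in N(w)} \lambda_{z} f(z) \ \Big| \
 \sum_{z \in N(w)} \lambda_{z} z = w, \
 \sum_{z \in N(w)} \lambda_{z} = 1, \ \lambda_{z} \geq 0 \Big\},
\end{equation}
with the convention $0 \cdot (+\infty) = 0$.
It agrees with $f$ on $\ZZ^{n}$.
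The function $f$ is {\em integrally convex} if $\tilde f$ is convex on
$\RR^{n}$ \cite{FT90,Mdcasiam}.
This definition is plainly unaffected by an integer translation or by
renumbering the coordinates.
We write $\ZZ_{+}$ for the set of nonnegative integers and $\bm{1}_{i}$
for the $i$-th unit vector.

\section{A Lower Bound for the Proximity Distance}
\label{SClower}

Examples 4.4 and 4.5 of \cite{MMTT19} exhibit distance $4$ for $n=3$,
$\alpha=2$, and distance $(n-2)^{2}(\alpha-1)/4$ for even $n \geq 4$.
The following variant of the second example uses intervals in place of
bipartite flows.

\begin{example} \rm \label{EXlower}
Let $c = \lceil n/2 \rceil$.
There are $m = c(n+1-c) = \lfloor (n+1)^{2}/4 \rfloor$ intervals of
$\{ 1,\ldots,n \}$ that contain $c$.
Let $M$ be the $n \times m$ matrix whose columns are their
characteristic vectors.
Define $f(x) = -x_{c}$ on
\[
 \dom f = \{ M \mu \mid \mu \in \{ 0,1,\ldots,\alpha-1 \}^{m} \} .
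\]
The ones in each column of $M$ are consecutive, so $M$ is totally
unimodular.
By the Hoffman--Kruskal theorem (see \cite[Chapter 19]{Sch86} for both
facts), the polytope
\[
 \{ \mu \in [0,\alpha-1]^{m} \mid
 \lfloor w \rfloor \leq M \mu \leq \lceil w \rceil \}
\]
has integer vertices for every $w \in \RR^{n}$.
Hence each $w$ in the convex hull of $\dom f$ is a convex combination of
points of $N(w) \cap \dom f$.
Thus $\tilde f(w)$ equals $-w_{c}$ on this hull and $+\infty$ elsewhere,
and $f$ is integrally convex.

Suppose that $\alpha d = M \mu$ for a nonzero $d \in \{ -1,0,+1 \}^{n}$
and $\mu \in \{ 0,\ldots,\alpha-1 \}^{m}$.
Row $c$ gives $\sum_{j} \mu_{j} = \alpha$, so $d$ is a convex combination
of the columns of $M$ with weights $\mu_{j}/\alpha$.
As $d$ is integral and the columns are distinct $\{ 0,1 \}$-vectors,
one weight equals $1$, contradicting $\mu_{j} \leq \alpha-1$.
So $\bm{0}$ is an $\alpha$-local minimizer, whereas the unique minimizer
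of $f$ has $c$-th component $m(\alpha-1)$.
\finbox
\end{example}

\section{The Proximity Theorem for Integrally Convex Functions}
\label{SCprox}

\subsection{Main result}

\begin{theorem} \label{THmain}
Let $f: \ZZ^{n} \to \RR \cup \{ +\infty \}$ be integrally convex,
$\alpha$ a positive integer, and $x^{\alpha} \in \dom f$ an
$\alpha$-local minimizer of $f$.
Then $\argmin f \neq \emptyset$, and some $x^{*} \in \argmin f$ satisfies
\[
 \| x^{\alpha} - x^{*} \|_{\infty} \leq 2^{n-1} (\alpha - 1).
\]
\end{theorem}

This implies Theorem~\ref{THold}, as we check in Section~\ref{SCbeta}.
For small $n$ the coefficients of $\alpha-1$ compare as follows:
\[
\begin{array}{l|ccccccc}
\hline
 n & 1 & 2 & 3 & 4 & 5 & 6 & 7
\\ \hline
 \mbox{Example \ref{EXlower} (lower bound)} & 1 & 2 & 4 & 6 & 9 & 12 & 16
\\
 \mbox{Theorem \ref{THmain}} & 1 & 2 & 4 & 8 & 16 & 32 & 64
\\
 \mbox{Theorem \ref{THold}} & 1 & 2 & 5 & 13.5 & 41.5 & 146.25 & 586
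\\ \hline
\end{array}
\]

From now on $f$ and $\alpha$ are as in Theorem~\ref{THmain}, and we
translate so that $x^{\alpha} = \bm{0}$.
For $k=1,\ldots,n$ define the {\em truncated projection} $f_{k}$ by
\begin{equation} \label{fkdef}
 f_{k}(x) = \min \{ f(z) \mid z \in \ZZ^{n}, \
 (z_{1},\ldots,z_{k}) = x, \ \| z \|_{\infty} \leq \| x \|_{\infty} \}
 \qquad (x \in \ZZ^{k}).
\end{equation}
The minimum is over a nonempty finite set, and may be $+\infty$.
Directly from the definition we have $f_{n} = f$ and
\begin{equation} \label{fkrec}
 f_{k}(x) = \min \{ f_{k+1}(x,s) \mid s \in \ZZ, \
 |s| \leq \| x \|_{\infty} \}
 \qquad (k < n).
\end{equation}
The theorem reduces to the statement that $f_{k}$ is eventually
nondecreasing along every ray with a $\{ -1,0,+1 \}$-direction.

\begin{proposition} \label{PRray}
For $1 \leq k \leq n$, every nonzero $d \in \{ -1,0,+1 \}^{k}$, and every
integer $t > 2^{n-k}(\alpha-1)$, we have
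\[
 f_{k}((t-1)d) \leq f_{k}(td).
\]
\end{proposition}

\begin{proof}[Derivation of Theorem~\ref{THmain} from Proposition~\ref{PRray}]
Put $R = 2^{n-1}(\alpha-1)$, and let $x \in \ZZ^{n}$ have norm
$t = \| x \|_{\infty} > R$.
Renumber the coordinates so that $x_{1} = td$ with $d \in \{ -1,+1 \}$.
The case $k=1$ of the proposition gives
\[
 f_{1}((t-1)d) \leq f_{1}(td) \leq f(x),
\]
and the left-hand side is the value of $f$ at a point of norm $t-1$.
Repeating this step, we reach a point of norm $R$ with value at most $f(x)$.
Hence a minimizer of $f$ over the finite set
$\{ z \in \ZZ^{n} \mid \| z \|_{\infty} \leq R \}$
minimizes $f$ over $\ZZ^{n}$.
\end{proof}

\subsection{Tools for the proof: two neighboring directions}
\label{SCtools}

Fix $k$ with $1 \leq k < n$, a nonzero $d \in \{ -1,0,+1 \}^{k}$, and
$\sigma \in \{ -1,+1 \}$.
Let $u$ and $v$ be the vectors $(d,0)$ and $(d,\sigma)$ of $\ZZ^{k+1}$,
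{\em in either order}.
We use only that
\[
 u - v = \pm \bm{1}_{k+1}, \qquad
 \| au + bv \|_{\infty} = a+b \quad (a,b \in \ZZ_{+}).
\]
Writing $\pi(z) = (z_{1},\ldots,z_{k+1})$, define, for $a,b \in \ZZ_{+}$,
\begin{align}
 F(a,b) &= f_{k+1}(au+bv) \notag \\
 &= \min \{ f(z) \mid z \in \ZZ^{n}, \ \pi(z) = au+bv, \
 \| z \|_{\infty} \leq a+b \}. \label{Fdef}
\end{align}
Note that $F(0,0) = f(\bm{0}) < +\infty$.

\begin{lemma} \label{LMcorner}
For integers $1 \leq p \leq a$ and $1 \leq q \leq b$,
\begin{equation} \label{corner}
 p \, F(a-1,b) + q \, F(a,b-1) \leq (p+q-1) \, F(a,b) + F(a-p,b-q).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that the right-hand side is finite.
Let $x$ and $y$ attain the minimum in (\ref{Fdef}) for $F(a,b)$ and
$F(a-p,b-q)$, respectively.
Put $\ell = p+q$ and $w = \frac{\ell-1}{\ell} x + \frac{1}{\ell} y$.
Then
\[
 \| w \|_{\infty} \leq \frac{\ell-1}{\ell}(a+b) + \frac{1}{\ell}(a+b-\ell)
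 = a+b-1,
 \qquad
 \pi(w) = \frac{p}{\ell} \, \xi + \frac{q}{\ell} \, \eta,
\]
where $\xi = (a-1)u + bv$ and $\eta = au + (b-1)v$.
Since $a+b-1$ is an integer, every $z \in N(w)$ has
$\| z \|_{\infty} \leq a+b-1$.
Since $\xi$ and $\eta$ are integer vectors differing by
$\pm \bm{1}_{k+1}$, every $z \in N(w)$ has $\pi(z) = \xi$ or
$\pi(z) = \eta$.
By (\ref{Fdef}), $f(z) \geq F(a-1,b)$ in the first case and
$f(z) \geq F(a,b-1)$ in the second.
A convex combination of $N(w)$ that equals $w$ must give these two cases
total weights $p/\ell$ and $q/\ell$.
By (\ref{locext}) and the convexity of $\tilde f$, therefore,
\[
 \frac{p}{\ell} F(a-1,b) + \frac{q}{\ell} F(a,b-1)
 \leq \tilde f(w)
 \leq \frac{\ell-1}{\ell} f(x) + \frac{1}{\ell} f(y).
\]
Multiplying by $\ell$ gives (\ref{corner}).
\end{proof}

\begin{lemma} \label{LMshift}
Let $a \geq 1$.
If $F(a-1,0) \leq F(a,0)$, then $F(a-1,b) \leq F(a,b)$ for all
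$b \in \ZZ_{+}$.
\end{lemma}

\begin{proof}
We use induction on $b$.
Let $b \geq 1$ and assume, as we may, that $F(a,b)$ is finite.
Then $F(a,b-1)$ is finite, by (\ref{corner}) with $(p,q) = (a,b)$.
By (\ref{corner}) with $(p,q) = (1,1)$ and the induction hypothesis,
\[
 F(a-1,b) + F(a,b-1) \leq F(a,b) + F(a-1,b-1) \leq F(a,b) + F(a,b-1).
\]
Now cancel $F(a,b-1)$.
\end{proof}

\subsection{Proof of Proposition \ref{PRray}}
\label{SCproof}

We use downward induction on $k$.

Let $k=n$, so that $f_{k} = f$ and $t \geq \alpha$.
The function $\tau \mapsto \tilde f(\tau d)$ is convex, and
$f(\bm{0})$ is finite and at most $f(\alpha d)$ by (\ref{locmin}).
Hence $f(\bm{0}) \leq f(td)$, and by convexity again
$f((t-1)d) \leq \max \{ f(\bm{0}), f(td) \} = f(td)$.

Let $k<n$, and assume the proposition for $k+1$.
By (\ref{fkrec}), $f_{k}(td) = f_{k+1}(td,s)$ for some integer $s$ with
$|s| \leq t$.
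Choose $\sigma \in \{ -1,+1 \}$ with $s = \sigma |s|$, and write
\[
 (td,s) = (t-|s|)\,(d,0) + |s|\,(d,\sigma) = au + bv,
\]
where $\{ u,v \} = \{ (d,0), (d,\sigma) \}$ and the two terms are ordered
so that $a \geq b$.
Then $a+b=t$ and
\[
 a \geq t/2 > 2^{n-k-1}(\alpha-1).
\]
Let $F$ be as in (\ref{Fdef}).
The induction hypothesis, applied to the direction $u$ and the integer $a$,
says that $F(a-1,0) \leq F(a,0)$.
The vector $(a-1)u+bv$ begins with $(t-1)d$ and has norm $t-1$.
So (\ref{fkrec}) and Lemma~\ref{LMshift} give
\[
 f_{k}((t-1)d) \leq F(a-1,b) \leq F(a,b) = f_{k}(td).
\]
Proposition~\ref{PRray} and Theorem~\ref{THmain} are proved.
\qed

\subsection{Comparison with $\beta_{n}$}
\label{SCbeta}

Both parts of Theorem~\ref{THold} follow from Theorem~\ref{THmain} and
the inequalities
\[
 2^{n-1} \leq \beta_{n} \leq \frac{(n+1)!}{2^{n-1}} - 1
 \qquad (n \geq 1).
\]
These hold with equality for $n=1,2$.
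For $n \geq 3$ we have $(n+1)/2 \geq 2$, so (\ref{betadef}) and induction
give $\beta_{n} > 2\beta_{n-1} \geq 2^{n-1}$ and
\[
 \beta_{n} \leq \frac{n+1}{2} \left( \frac{n!}{2^{n-2}} - 1 \right) + 1
 \leq \frac{(n+1)!}{2^{n-1}} - 1 .
\]

\section{Concluding Remarks}
\label{SCconrem}

The minimization algorithm of \cite[Section 6]{MMTT19} uses $\beta_{n}$
only as a proximity coefficient, and makes at most $(12\beta_{n})^{n}$
function evaluations in each scaling phase.
By Theorem~\ref{THmain} it can be run with $2^{n-1}$ in place of
$\beta_{n}$, which lowers this estimate from $2^{O(n^{2} \log n)}$ to
$2^{O(n^{2})}$.

By Example~\ref{EXlower} and Theorem~\ref{THmain}, the least coefficient of
$\alpha-1$ valid for all integrally convex functions of $n$ variables lies
between $\lfloor (n+1)^{2}/4 \rfloor$ and $2^{n-1}$.
It therefore equals $1$, $2$, $4$ for $n = 1,2,3$.
We do not know whether it is bounded by a polynomial in $n$.

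\end{document}
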